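\documentclass{amsart}
\title[The Hasse Principle for Adjoint Groups]{The Hasse Principle for Adjoint Groups over $p$-adic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
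\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\GO}{\mathbf{GO}}
\newcommand{\Sim}{\mathbf{Sim}}
\newcommand{\PSim}{\mathbf{PSim}}
\newcommand{\Iso}{\mathbf{Iso}}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{M}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $F$ be the function field of a curve over a $p$-adic field, with $p$ odd. We show that torsors under absolutely simple adjoint $F$--groups can violate the Hasse principle with respect to all discrete valuations of $F$. Counterexamples exist over every such field, including $\QQ_p(x)$, in each of the types ${}^2A_{4m-1}$ and ${}^2D_{2m+1}$, and the obstruction set can be arbitrarily large. When $p$ does not divide the order of the automorphism group of the root system, we prove the Hasse principle for adjoint groups of all other classical types and of trialitarian type $D_4$.
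\medskip

\noindent{\bf Keywords:} Hasse Principle, Adjoint Groups, Algebras with Involution, Clifford Algebras, Triality, Patching, $R$--equivalence
\medskip

\noindent{\em MSC 2020: Primary 11E72, Secondary 11E39, 11E57, 14G12, 16W10, 20G15.}
\bigskip

\section*{Introduction}

Over a number field, the Hasse principle holds for torsors under simply connected semisimple groups and also for torsors under adjoint ones, see \cite[Ch.~6]{PR}. Let $F$ instead be a \emph{$p$-adic function field}, that is, the function field of a smooth projective geometrically integral curve over a finite extension of $\QQ_p$. For a linear algebraic $F$--group $G$, set
\[
\Sha(F,G)=\Ker\Big(H^1(F,G)\to \prod_v H^1(F_v,G)\Big),
\]
where $v$ runs through all discrete valuations of $F$. Colliot-Th\'el\`ene, Parimala, and Suresh conjectured in \cite{CTPS12} that this set is trivial when $G$ is semisimple and simply connected. For classical groups, with restrictions on $p$, this was proved in \cite{Pr}, \cite{Hu}, \cite{PPS}, and \cite{PS}. This paper concerns the same question for absolutely simple adjoint groups. In the classical types it asks whether algebras with involution, or hermitian forms up to similarity, are determined by their completions.

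The general positive results on this question require a rationality hypothesis. Building on the patching theory of Harbater, Hartmann, and Krashen \cite{HHK}, Gille and Parimala \cite{GP2} showed that $\Sha(F,G)$ is trivial for a retract rational reductive group $G$, provided $p$ avoids finitely many primes attached to $G$. Adjoint groups need not be retract rational by Merkurjev's work \cite{Me}. Their groups $G(F)/R$ of $R$--equivalence classes over $p$-adic function fields are studied in \cite{PrS15}, \cite{PrS17}, \cite{Ar}, and \cite{AB}, and can be non-trivial in types ${}^2A_n$ and ${}^2D_3$. On the negative side, counterexamples to the Hasse principle over function fields of curves over complete discretely valued fields are given in \cite{CTPS16}, \cite{CHHKPS20}, and \cite{CHHKPS22}. To our knowledge, none was known for an absolutely simple group over a $p$-adic function field. Our first result provides them over every such field with $p$ odd.

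\begin{introthm}\label{thmA}
Let $F$ be a $p$-adic function field with $p$ odd and let $m,r\geq 1$. For each of the types ${}^2A_{4m-1}$ and ${}^2D_{2m+1}$, there is an absolutely simple adjoint $F$--group $G$ of that type and there are $r$ classes in $\Sha(F,G)$ whose twists of $G$ are pairwise non-isomorphic. In particular, the Hasse principle fails for adjoint groups of these types.
\end{introthm}

Thus there are non-isomorphic simple groups over $F$ which are inner forms of one another and are isomorphic over every $F_v$. Likewise, in each odd rank at least $3$, there are quaternionic skew-hermitian forms with equal discriminants which are similar over every $F_v$ but not over $F$. The groups $G$ are explicit, and Example \ref{explicit} gives one over $\QQ_p(x)$. Our second result shows that the list of types in Theorem \ref{thmA} is sharp.

\begin{introthm}\label{thmB}
Let $F$ be a $p$-adic function field and let $G$ be an absolutely simple adjoint $F$--group of type $A$, $B$, $C$, or $D$, trialitarian groups included. Assume that $p$ does not divide the order of the automorphism group of the absolute root system of $G$. If $G$ is not of type ${}^2A_{4m-1}$ or ${}^2D_{2m+1}$ for any $m\geq 1$, then
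\[
H^1(F,G)\to \prod_v H^1(F_v,G)
\]
is injective. The same holds for the adjoint group of any quadratic form, or of any hermitian form over a quadratic extension of $F$, whatever its type.
\end{introthm}

Together, these theorems decide for which classical types the Hasse principle holds, away from the primes excluded in Theorem \ref{thmB}. We do not treat $p=2$ or the types $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$.

Both proofs use the double coset description of locally trivial torsors from \cite{HHK}. For Theorem \ref{thmA}, we attach to a unitary similitude the cup product of its multiplier with the class of the discriminant algebra. Invariants of this kind are a known way of detecting $R$--equivalence classes, see \cite{Me} and \cite{BMT}. The idea of obstructing the Hasse principle by reciprocity laws on a two-dimensional model is due to \cite{CTPS16}, and the link between patching and $R$--equivalence is developed in \cite{CHHKPS20} and \cite{CHHKPS22}. We construct an involution for which, along two crossing components of a model, the invariant can be non-zero only at the crossing point. Reciprocity then gives an obstruction that needs no loop in the closed fiber. For Theorem \ref{thmB}, we determine all multipliers over two-dimensional local fields by means of Clifford algebras and deduce a weak approximation statement. Trialitarian groups are then reached from their cubic extension through a norm principle and a computation with maximal tori.

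Section \ref{prelims} collects the results we quote and fixes notation. The counterexamples are constructed in Section \ref{counterexamples}, where the obstruction is Proposition \ref{obstruction}. Section \ref{positive} proves Theorem \ref{thmB}. Its main steps are Proposition \ref{local_multipliers} for algebras with involution and Proposition \ref{WA_triality} for trialitarian groups.

\section{Preliminaries}\label{prelims}

Throughout, $p$ is an odd prime, and all fields other than residue fields have characteristic zero. We write $H^n(E)=H^n(E,\ZZ/2\ZZ)$, identify $H^2(E)$ with the $2$--torsion of $\Br(E)$, and write $(x_1,\ldots,x_n)$ for the cup product of the classes $(x_i)\in H^1(E)$. The Clifford and Arason invariants of quadratic forms are $e_2\colon I^2(E)\to H^2(E)$ and $e_3\colon I^3(E)\to H^3(E)$. For a central simple algebra $C$, the group of non-zero reduced norms is $\Nrd(C)$. It is generated by the norms from the finite splitting fields of $C$.

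\subsection{Two-dimensional Local Fields}
We call a complete discretely valued field $K$ \emph{$2$--local} if its residue field $\kappa$ is a non-archimedean local field of residue characteristic $p$. Finite extensions of $K$ are again $2$--local. The residue map followed by the invariant of $\kappa$ is an isomorphism
\[
\inv_K\colon H^3(K)\to H^2(\kappa)\to \ZZ/2\ZZ.
\]

\begin{lem}\label{two_local}
Let $K$ be a $2$--local field.
\begin{enumerate}
\item\label{two_local_i} For a finite extension $E/K$, we have $\inv_K\circ\cores_{E/K}=\inv_E$.
\item\label{two_local_ii} Every element of $H^2(K)$ is the class of a quaternion algebra, and the cup product $H^1(K)\times H^2(K)\to H^3(K)$ is a perfect pairing.
\item\label{two_local_iii} If $C$ has exponent at most $2$, then $\Nrd(C)=\{\lambda\in K^\times \mid (\lambda)\cup[C]=0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{two_local_i}: Since $K$ has cohomological $2$--dimension $3$, corestriction is surjective on $H^3$, and both groups have order $2$.

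\ref{two_local_ii}: Let $\pi$ be a uniformizer. Each element of $H^2(K)$ is uniquely of the form $\beta=\alpha+\chi\cup(\pi)$ with $\alpha\in H^2(\kappa)$ and $\chi\in H^1(\kappa)$, so $H^1(K)$ and $H^2(K)$ both have order $8$. If $\chi=0$ and $\alpha\neq 0$, then $\beta$ is a quaternion class which pairs non-trivially with $\pi$. If $\chi\neq 0$, then $\alpha=\chi\cup(e)$ for a unit $e$. Thus $\beta=\chi\cup(e\pi)$, and it pairs non-trivially with any unit $\lambda$ such that $(\bar\lambda)\cup\chi\neq 0$. So $H^2(K)$ injects into the dual of $H^1(K)$, and the pairing is perfect.

\ref{two_local_iii}: By \ref{two_local_ii} we may take $C$ to be a quaternion algebra, and for those the statement holds over any field.
\end{proof}

\subsection{Algebras with Involution}\label{involutions}
Our reference is \cite{KMRT}. Let $(A,\sigma)$ be a central simple algebra with involution over a field $E$. Its center $\ell$ is $E$ if $\sigma$ is orthogonal or symplectic, and is a quadratic \'etale $E$--algebra if $\sigma$ is unitary. Orthogonal involutions are always taken on algebras of even degree. A \emph{similitude} is an element $g\in A$ whose \emph{multiplier} $\mu(g)=\sigma(g)g$ lies in $E^\times$. Let $\Iso^+(A,\sigma)$, $\Sim^+(A,\sigma)$, and $\PSim^+(A,\sigma)$ be the identity components of the groups of isometries, of similitudes, and of similitudes modulo the center. The first of these is a rational variety by the Cayley transform. By Hilbert's Theorem 90,
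\[
\PSim^+(A,\sigma)(E)=\Sim^+(A,\sigma)(E)/\ell^\times.
\]
The groups $\PSim^+(A,\sigma)$ include all non-trialitarian absolutely simple adjoint groups of types $A$, $C$, and $D$ \cite[\S 26]{KMRT}. We use the usual names $\PGU$, $\GO^+$, and $\PGO^+$ in the unitary and orthogonal cases. We need three subgroups of $E^\times$:
\begin{enumerate}
\item $\Mult(A,\sigma)$, the group of multipliers of elements of $\Sim^+(A,\sigma)(E)$,
\item $N(A,\sigma)=\{\sigma(z)z\mid z\in\ell^\times\}$, which contains $E^{\times 2}$, and
\item $\Hyp(A,\sigma)$, the group generated by the norms from all finite extensions of $E$ over which $\sigma$ is hyperbolic.
\end{enumerate}
For a finite extension $E'/E$, the norm maps $\Hyp((A,\sigma)_{E'})$ into $\Hyp(A,\sigma)$.

Suppose $\sigma$ is orthogonal and $\deg A=2n$. Let $C$ be the Clifford algebra and $Z$ its center. By \cite[9.12]{KMRT},
\begin{equation}\label{fundamental}
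\begin{aligned}
&2[C]=0 \text{ and } \cores_{Z/E}[C]=[A] && \text{if $n$ is even,}\\
&2[C]=[A_Z] && \text{if $n$ is odd.}
\end{aligned}
\end{equation}
For $g\in \Sim^+(A,\sigma)(E)$, we have by \cite[12.24, 13.38]{KMRT}
\begin{equation}\label{proper}
\Nrd(g)=\mu(g)^n \quad\text{and}\quad \mu(g)\in N_{Z/E}(Z^\times).
\end{equation}

Suppose $\sigma$ is unitary, $\ell=E(\sqrt a)$, and $\deg A=2n$. The discriminant algebra $D(A,\sigma)$ is a central simple $E$--algebra of exponent at most $2$, and $[D(A,\sigma)_\ell]=n[A]$ by \cite[10.30]{KMRT}. If $(A,\sigma)=(A_0,\sigma_0)\otimes_E(\ell,\overline{\phantom{x}})$ with $\sigma_0$ orthogonal, then by \cite[10.33]{KMRT}
\begin{equation}\label{disc_algebra}
[D(A,\sigma)]=n[A_0]+(a,\disc\sigma_0).
\end{equation}

Finally, we recall Jacobson's trace forms.
\begin{lem}[{\cite[Ch.~10, \S1]{Sch}, \cite[10.35]{KMRT}}]\label{Jacobson}
Suppose that $\sigma$ is unitary with $A\cong \Mat_{2n}(\ell)$, or that $\sigma$ is symplectic and $A$ has index $2$. There is a quadratic form $q\in I^2(E)$ such that every multiplier of $\sigma$ is a similarity factor of $q$, and such that $q$ and $\sigma$ become hyperbolic over the same extensions of $E$. In the unitary case, $e_2(q)=[D(A,\sigma)]$.
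\end{lem}

\subsection{\texorpdfstring{$R$}{R}--equivalence}
For a connected linear algebraic $E$--group $G$, let $RG(E)$ be the normal subgroup of elements that are $R$--equivalent to $1$, and let $G(E)/R$ be the quotient. If $G$ is a rational variety, then $RG(E)=G(E)$, and $G(E)$ is dense in $\prod_{v\in S}G(E_v)$ for every finite set $S$ of discrete valuations.

\begin{thm}\label{R_facts}
The following hold.
\begin{enumerate}
\item\label{R_tori} {\rm (\cite{CTS})} Let $T$ be an $E$--torus. There is a homomorphism $T'\to T$ from a quasi-trivial torus such that $RT(E')$ is the image of $T'(E')$ for every extension $E'/E$. If $E'/E$ is finite, the kernel of $T(E)/R\to T(E')/R$ is killed by $[E':E]$. If $T$ has a cyclic splitting field, then $T(E)/R=1$.
\item\label{R_Merkurjev} {\rm (\cite[Thm.~1]{Me})} We have $\Hyp(A,\sigma)\subseteq \Mult(A,\sigma)$, and the multiplier induces an isomorphism
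\[
\PSim^+(A,\sigma)(E)/R\cong \Mult(A,\sigma)/\big(N(A,\sigma)\cdot\Hyp(A,\sigma)\big).
\]
\item\label{R_norm} {\rm (\cite{Gi}, \cite{MeN})} Let $\widetilde G\to G$ be a central isogeny of semisimple $E$--groups with kernel $Z$, and let $\delta$ denote the connecting maps into $H^1(-,Z)$. For a finite extension $L/E$, we have $\cores_{L/E}\delta(RG(L))\subseteq\delta(RG(E))$.
\end{enumerate}
\end{thm}

\subsection{Patching and Reciprocity}
Let $F$ be a $p$-adic function field. By a \emph{model} of $F$ we mean a regular flat projective curve $\cX$ over the integers of the constant field, with function field $F$, whose reduced closed fiber has strict normal crossings. Such a model exists.

For a component $Y$ of the closed fiber, let $F_Y$ be the completion of $F$ along $Y$. Its residue field $\kappa(Y)$ is a global field. For a closed point $P$, let $F_P$ be the fraction field of $\widehat{\cO}_{\cX,P}$. For a height one prime $\fp$ of this ring, the completion $F_\fp$ of $F_P$ at $\fp$ is $2$--local, and we write $\inv_\fp$ for its invariant. If $P\in Y$, then $Y$ defines such a prime $\wp$, called the \emph{branch} of $Y$ at $P$. In this case $F_Y\subset F_\wp$, the two fields have a common uniformizer, and the residue field of $F_\wp$ is the completion $\kappa(Y)_P$.

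Let $\cP$ be a finite set of closed points which meets every component and contains all crossing points. Let $\cU$ be the set of components of the complement of $\cP$ in the closed fiber, and let $\cB$ be the set of branches at points of $\cP$. To $U\in\cU$ with closure $Y$, \cite{HHK} attaches a field $F_U$ with $F\subset F_U\subset F_Y$. Put $F_\cU=\prod_{U\in\cU}F_U$, and define $F_\cP$ and $F_\cB$ in the same way. Let $\Sha_\cP(F,G)$ be the set of classes in $H^1(F,G)$ that are trivial over $F_\cU$ and over $F_\cP$.

\begin{thm}\label{patching}
Let $G$ be a connected reductive $F$--group.
\begin{enumerate}
\item\label{patching_i} {\rm (\cite[Cor.~3.6, Prop.~8.2]{HHK})} We have $\Sha_\cP(F,G)\subseteq\Sha(F,G)$, and there is a bijection of pointed sets, functorial in $G$,
\[
\Sha_\cP(F,G)\cong G(F_\cU)\backslash G(F_\cB)/G(F_\cP).
\]
\item\label{patching_ii} {\rm (\cite[Prop.~3.7(1)]{GP1}, applied as in the proof of \cite[Thm.~4.4]{GP1})} The set $G(F_\cU)G(F_\cP)$ contains a neighbourhood of $1$ in $G(F_\cB)$.
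\item\label{patching_iii} {\rm (\cite{GP2})} If $G$ is semisimple and $p$ does not divide the order of the automorphism group of its absolute root system, then every class in $\Sha(F,G)$ lies in $\Sha_\cP(F,G)$ for some model and some $\cP$.
\end{enumerate}
\end{thm}

Only part \ref{patching_i} is used for the counterexamples. We will also need two reciprocity laws.

\begin{lem}\label{reciprocity}
Let $Y$ be a component of the closed fiber and let $P$ be a closed point.
\begin{enumerate}
\item\label{reciprocity_i} For $\alpha\in H^3(F_Y)$, we have $\sum_\wp\inv_\wp(\alpha)=0$, where $\wp$ runs through the branches of $Y$ at all of its closed points.
\item\label{reciprocity_ii} For $\alpha\in H^3(F_P)$, we have $\sum_\fp\inv_\fp(\alpha)=0$, where $\fp$ runs through all height one primes of $\widehat{\cO}_{\cX,P}$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{reciprocity_i}: The summands are the local invariants of the residue of $\alpha$ in $\Br(\kappa(Y))$.

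\ref{reciprocity_ii}: By \cite[Prop.~1.7]{Ka}, the residue maps form a complex
\[
H^3(F_P)\to\bigoplus_\fp H^2(\kappa(\fp))\to H^1(\kappa(P))=\ZZ/2\ZZ.
\]
The second map is the sum of the local invariants, because corestriction between finite fields is bijective on $H^1$.
\end{proof}

\section{Counterexamples}\label{counterexamples}

In this section, we fix a $p$-adic function field $F$ and integers $m,r\geq 1$.

\subsection{The Algebra with Involution}\label{construction}
Start with any model and blow up $r$ regular points of its reduced closed fiber. On each exceptional curve, blow up a further point which lies on no other component. We obtain a model $\cX$ with $2r$ distinct components $Y_k$, $Y_k'$, for $1\leq k\leq r$, such that $Y_k$ and $Y_k'$ cross at a point $P_k$. Let $\wp_k$ and $\wp'_k$ be their branches at $P_k$.

The semilocal ring $\cO$ of $\cX$ at $P_1,\ldots,P_r$ is regular and hence factorial. Let $\pi_k,\pi_k'\in\cO$ generate the ideals of $Y_k$ and $Y_k'$, and set
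\[
c=\pi_1\cdots\pi_r,\qquad c'=\pi_1'\cdots\pi_r',\qquad a=cc'.
\]
Choose $u\in\cO^\times$ whose value at each $P_k$ is a non-square. The elements $u$ and $c'$ are units along $Y_k$. Let $\Sigma_k$ be the finite set of points of $Y_k$, other than $P_k$, at which $(\bar u,\bar c')\in\Br(\kappa(Y_k))$ has non-zero invariant. Define $\Sigma'_k\subset Y'_k$ in the same way from $(\bar u,\bar c)$.

\begin{lem}\label{choose_t}
There is $t\in\cO$ such that $b=t^2-u$ has the following properties for all $k$.
\begin{enumerate}
\item\label{choose_t_i} The value of $b$ at $P_k$ is a non-square.
\item\label{choose_t_ii} The element $b$ is a square in $F_\wp$ whenever $\wp$ is a branch of $Y_k$ at a point of $\Sigma_k$, or a branch of $Y'_k$ at a point of $\Sigma'_k$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\kappa(P_k)$ has $q$ elements, then $s\mapsto s^2-u(P_k)$ takes $(q+1)/2$ values on it, all non-zero. So there is $s_k$ for which this value is a non-square. By weak approximation in $\kappa(Y_k)$, choose a function $f_k$ which is regular at $P_k$ with value $s_k$ and which satisfies $2v_x(f_k)<v_x(\bar u)$ for all $x\in\Sigma_k$. Choose $f'_k\in\kappa(Y'_k)$ likewise. Since
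\[
\cO/(a)\cong\prod_{k=1}^r \cO_{Y_k,P_k}\times_{\kappa(P_k)}\cO_{Y'_k,P_k},
\]
there is $t\in\cO$ restricting to all the $f_k$ and $f'_k$. Then \ref{choose_t_i} holds, so $b\in\cO^\times$. At $x\in\Sigma_k$, the residue $\bar b=f_k^2(1-\bar u/f_k^2)$ is a square in $\kappa(Y_k)_x$, and similarly on $\Sigma_k'$. Hensel's lemma gives \ref{choose_t_ii}.
\end{proof}

Let $Q=(u,c)$ be the quaternion $F$--algebra with generators $i,j$ satisfying $i^2=u$, $j^2=c$, and $ij=-ji$. The pure quaternion $w=j(t+i)$ anticommutes with $i$, and $w^2=cb$. Consider the skew-hermitian form
\[
h=\langle j,w\rangle\perp\HH^{m-1}
\]
over $Q$, where $\HH$ is the hyperbolic plane. Its adjoint involution $\sigma$ on $\Mat_{2m}(Q)$ is orthogonal, with discriminant $j^2w^2\equiv b$ modulo squares. We put
\[
(B,\tau)=(\Mat_{2m}(Q),\sigma)\otimes_F\big(F(\sqrt a),\overline{\phantom{x}}\big)\quad\text{and}\quad G=\PGU(B,\tau).
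\]
Since $a$ is not a square, $G$ is absolutely simple and adjoint of type ${}^2A_{4m-1}$. By \eqref{disc_algebra}, we have $[D(B,\tau)]=(a,b)$.

\subsection{An Invariant of Similitudes}
For any field $E\supseteq F$, define a homomorphism
\begin{align*}
\iota\colon G(E)&\to H^3(E)\\
g&\mapsto (\mu(g),a,b).
\end{align*}
It is well-defined because rescaling a similitude changes its multiplier by a norm from $E\otimes_FF(\sqrt a)$. It commutes with extension of scalars.

\begin{lem}\label{iota_vanishes}
The map $\iota$ is zero on $G(E)$ in each of the following cases.
\begin{enumerate}
\item\label{iota_i} One of $a$ or $b$ is a square in $E$, or $Q$ splits over $E(\sqrt a)$.
\item\label{iota_ii} $E=F_\wp$, where $\wp$ is a branch of $Y_k$ or $Y'_k$ at a point other than $P_k$.
\item\label{iota_iii} $E=F_\fp$, where $\fp$ is a height one prime of $\widehat{\cO}_{\cX,P_k}$ other than $\wp_k$ and $\wp_k'$.
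\end{enumerate}
\end{lem}
\begin{proof}
\ref{iota_i}: Only the last case needs an argument. There $B_E$ is split, so Lemma \ref{Jacobson} gives $q\in I^2(E)$ with $e_2(q)=(a,b)$. For a multiplier $\lambda$, the form $\langle1,-\lambda\rangle\otimes q$ is hyperbolic, and its Arason invariant is $(\lambda,a,b)$.

\ref{iota_ii}: Since $a=cc'$, we have $Q\cong(u,c)\cong(u,c')$ over $F(\sqrt a)$. Let $\wp$ be the branch of $Y_k$ at $x\neq P_k$. If $x\notin\Sigma_k$, then $(u,c')$ splits over $F_\wp$ by Hensel's lemma. If $x\in\Sigma_k$, then $b$ is a square in $F_\wp$. In both cases \ref{iota_i} applies. On $Y'_k$ we argue with $(u,c)$ instead.

\ref{iota_iii}: Here $a$, $u$, and $c$ are units of $E$. If $a$ is not a square, then the residue field of $E(\sqrt a)$ is a quadratic extension of the local field $\kappa(\fp)$, so it splits $(\bar u,\bar c)$. Hence $E(\sqrt a)$ splits $Q$, and \ref{iota_i} applies again.
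\end{proof}

At the crossing points the invariant does not vanish.

\begin{lem}\label{iota_nonzero}
For each $k$, there is $g_k\in G(F_{\wp_k})$ with $\inv_{\wp_k}(\iota(g_k))=1$.
\end{lem}
\begin{proof}
Both $b$ and $u$ have non-square values at $P_k$, so $b=ue^2$ for some $e\in\widehat{\cO}_{\cX,P_k}$. Put $y=wi/(ue)$. Then
\[
\bar j\,j\,j=-cj\quad\text{and}\quad \bar y\,w\,y=\frac{i\,w^3\,i}{u^2e^2}=\frac{-cbu}{u^2e^2}\,w=-cw.
\]
So $\diag(j,y)$ is a similitude of $\langle j,w\rangle$ with multiplier $-c$. Since $\HH$ admits every multiplier, we obtain a similitude $g_k$ of $\sigma$, and hence of $\tau$, with multiplier $-c$. As $(-c,c)=0$, we have
\[
\iota(g_k)=(-c,cc',b)=(-c,c',u).
\]
Now $-c$ is a uniformizer of $F_{\wp_k}$, so this class has residue $(\bar c',\bar u)$. In the local field $\kappa(Y_k)_{P_k}$, the element $\bar c'$ is a uniformizer and $\bar u$ is a non-square unit. The residue is therefore non-zero.
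\end{proof}

\subsection{The Obstruction}
Let $\cP$ be the set of all crossing points of the closed fiber of $\cX$.

\begin{prop}\label{obstruction}
There is a surjection of pointed sets $\Sha_\cP(F,G)\to(\ZZ/2\ZZ)^r$.
\end{prop}
\begin{proof}
Define a homomorphism $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_r)\colon G(F_\cB)\to(\ZZ/2\ZZ)^r$ by
\[
\varepsilon_k\big((g_\wp)_{\wp\in\cB}\big)=\inv_{\wp_k}\iota(g_{\wp_k})+\inv_{\wp'_k}\iota(g_{\wp'_k}).
\]
The family with entry $g_k$ at $\wp_k$ and $1$ elsewhere maps to the $k$th basis vector by Lemma \ref{iota_nonzero}. So $\varepsilon$ is surjective. By Theorem \ref{patching}\ref{patching_i}, it remains to show that $\varepsilon$ kills $G(F_\cU)$ and $G(F_\cP)$.

Let $g\in G(F_{Y_k})$. By Lemma \ref{iota_vanishes}\ref{iota_ii}, the class $\iota(g)$ has invariant zero at every branch of $Y_k$ other than $\wp_k$. By Lemma \ref{reciprocity}\ref{reciprocity_i}, its invariant at $\wp_k$ is zero as well. The same argument applies to $Y'_k$. Thus both terms of $\varepsilon_k$ vanish on $G(F_\cU)$.

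Now let $g\in G(F_{P_k})$. By Lemma \ref{iota_vanishes}\ref{iota_iii}, the class $\iota(g)$ has invariant zero at every height one prime other than $\wp_k$ and $\wp'_k$. By Lemma \ref{reciprocity}\ref{reciprocity_ii}, its invariants at these two primes add up to zero. Thus $\varepsilon_k$ vanishes on $G(F_\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{obstruction}, the subset $\Sha_\cP(F,G)$ of $\Sha(F,G)$ has at least $2^r$ elements. Since $G$ has index $2$ in $\bAut(G)$, each fiber of $H^1(F,G)\to H^1(F,\bAut(G))$ has at most two elements. We obtain at least $2^{r-1}\geq r$ pairwise non-isomorphic twists. This settles type ${}^2A_{4m-1}$.

For type ${}^2D_{2m+1}$, let $G_1=\PGU(B,\tau)$ be the group constructed above with $\deg B=4$. By the equivalence $A_3\equiv D_3$ of \cite[\S 15.D]{KMRT}, we have $G_1\cong\PGO^+(A,\rho)$, where $A=D(B,\tau)$ has degree $6$ and $\rho$ is orthogonal with discriminant $a$. The quaternion algebra $H=(a,b)$ is division by Lemma \ref{iota_nonzero}, and $\rho$ is adjoint to a skew-hermitian form $f$ of rank $3$ over $H$. Put $G'=\PGO^+(f\perp\HH^{m-1})$, which has type ${}^2D_{2m+1}$.

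The map $\GO^+(f)(F_\cB)\to G_1(F_\cB)$ is onto, so the map $\Sha_\cP(F,\GO^+(f))\to\Sha_\cP(F,G_1)$ is onto by Theorem \ref{patching}\ref{patching_i}. Choose $\xi_1,\ldots,\xi_r\in\Sha_\cP(F,\GO^+(f))$ which give pairwise non-isomorphic twists of $G_1$. Each $\xi_k$ determines the similarity class of a skew-hermitian form $f_k$ of rank $3$ over $H$ \cite[\S 29.D]{KMRT}, and these forms are pairwise non-similar. The homomorphism
\begin{align*}
\GO^+(f)&\to G'\\
g&\mapsto g\oplus\diag(1,\mu(g))^{\oplus(m-1)}
\end{align*}
sends $\xi_k$ to a class in $\Sha_\cP(F,G')$. Its image stabilizes a Lagrangian of $\HH^{m-1}$, so the corresponding twist of $G'$ is $\PGO^+(f_k\perp\HH^{m-1})$. By Witt cancellation, the forms $f_k\perp\HH^{m-1}$ are pairwise non-similar. Their adjoint groups are then pairwise non-isomorphic by \cite[12.34, 26.15]{KMRT}.
\end{proof}

\begin{ex}\label{explicit}
Let $F=\QQ_p(x)$ and blow up $\mathbb{P}^1_{\ZZ_p}$ at the point $p=x=0$. The closed fiber consists of two projective lines, and $x$ and $p/x$ are local parameters at their crossing point. The construction of Section \ref{construction} applies to this model with $r=1$, $c=x$, $c'=p/x$, and $a=p$. Choose integers $u$ and $s$ such that $u$ and $s^2-u$ are non-squares modulo $p$. Then $\Sigma_1$ and $\Sigma'_1$ consist of the points at infinity of the two lines, and we can take $t=s+x+p/x$. So let $\sigma$ be adjoint to the form
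\[
\big\langle\, j,\ j(s+x+p/x+i)\,\big\rangle
\]
over $Q=(u,x)$. The projective unitary group of $(\Mat_2(Q),\sigma)\otimes_F(F(\sqrt p),\overline{\phantom{x}})$ has a non-trivial torsor which is trivial over every $F_v$.
\end{ex}

\section{The Remaining Classical Types}\label{positive}

\subsection{Multipliers over Two-dimensional Local Fields}
\begin{defn}\label{defn_good}
We call an algebra with involution $(A,\sigma)$ \emph{good} in each of the following cases.
\begin{enumerate}
\item $\sigma$ is symplectic.
\item $\sigma$ is orthogonal, and $\deg A\equiv 0\pmod 4$, or $\disc\sigma$ is trivial, or $A$ is split.
\item $\sigma$ is unitary, and $\deg A\not\equiv 0\pmod 4$, or the center $\ell$ is split, or $A$ is a matrix algebra over $\ell$.
\end{enumerate}
\end{defn}
This property is stable under extension of scalars. Every non-trialitarian group of type $A$, $C$, or $D$ in Theorem \ref{thmB} is $\PSim^+(A,\sigma)$ for a good $(A,\sigma)$.

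\begin{lem}\label{Clifford_norms}
Let $\sigma$ be an orthogonal involution on an algebra $A$ of degree $2n$ over a $2$--local field $K$. Let $C$ be its Clifford algebra and $Z$ the center of $C$. Then
\[
N_{Z/K}(\Nrd(C))\subseteq\Hyp(A,\sigma).
\]
When $C=C_+\times C_-$, the left side is $\Nrd(C_+)\Nrd(C_-)$.
\end{lem}
\begin{proof}
The left side is generated by norms from finite extensions over which the discriminant is trivial and one factor of the Clifford algebra is split. It is therefore enough to show that $\Hyp(A,\sigma)=K^\times$ when $C=C_+\times C_-$ with $C_+$ split.

In this case $A$ carries a hyperbolic orthogonal involution $\sigma_0$. Indeed, $A$ has index at most $2$ by Lemma \ref{two_local}, and it is split by \eqref{fundamental} if $n$ is odd. By \cite[8.31, 9.12]{KMRT}, the Clifford algebras of $\sigma$ and $\sigma_0$ are isomorphic. Let $\pi$ be a uniformizer and let $K_\infty$ be the union of a tower of fields $K(\pi^{1/2^s})$. It is henselian with $2$--divisible value group and local residue field, so its cohomological $2$--dimension is $2$. Over such a field, two orthogonal involutions on the same algebra are conjugate if their Clifford algebras are isomorphic \cite[Thm.~A]{LT}. Hence $\sigma$ is hyperbolic over $K(\pi^{1/2^s})$ for some $s\geq 1$, and so $-\pi\in\Hyp(A,\sigma)$. The uniformizers generate $K^\times$, which finishes the proof.
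\end{proof}

\begin{prop}\label{local_multipliers}
If $(A,\sigma)$ is good over a $2$--local field $K$, then
\[
\Mult(A,\sigma)=N(A,\sigma)\cdot\Hyp(A,\sigma).
\]
\end{prop}
\begin{proof}
Let $\lambda\in\Mult(A,\sigma)$. We must show that $\lambda$ belongs to the right side, and we use Lemma \ref{two_local} throughout. In the first four cases $\sigma$ is orthogonal, and we keep the notation of Lemma \ref{Clifford_norms}.

\emph{Case 1: $A$ is split.} Let $\sigma$ be adjoint to a quadratic form $q$ of discriminant $d$, and put $\psi=q\perp\langle-1,d\rangle\in I^2(K)$. Then $[C]=e_2(\psi)_Z$. By \eqref{proper}, $\lambda=N_{Z/K}(y)$ for some $y\in Z^\times$. So $\lambda$ is a similarity factor of $\psi$, and hence $(\lambda)\cup e_2(\psi)=0$. If $Z$ is split, this says that $\lambda\in\Nrd(C_+)$. If $Z$ is a field, then
\[
\inv_Z\big((y)\cup[C]\big)=\inv_K\big((\lambda)\cup e_2(\psi)\big)=0,
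\]
so $y\in\Nrd(C)$. In both cases $\lambda\in\Hyp(A,\sigma)$ by Lemma \ref{Clifford_norms}.

\emph{Case 2: $A$ is not split, $n$ is even, and $Z$ is split.} By \eqref{fundamental}, $[C_+]$ and $[C_-]$ are distinct elements of $H^2(K)$. So $\Nrd(C_+)$ and $\Nrd(C_-)$ are distinct subgroups of index at most $2$, and they generate $K^\times$. Thus $\Hyp(A,\sigma)=K^\times$.

\emph{Case 3: $A$ is not split, $n$ is even, and $Z$ is a field.} Choose $x\in K^\times$ with $(x)\cup[A]\neq0$. Since $\cores_{Z/K}[C]=[A]$, we have $x\notin\Nrd(C)$. As $\Nrd(C)$ has index $2$ in $Z^\times$, it follows that $Z^\times=K^\times\Nrd(C)$. By \eqref{proper} and Lemma \ref{Clifford_norms},
\[
\lambda\in N_{Z/K}(Z^\times)\subseteq K^{\times2}\Hyp(A,\sigma).
\]

\emph{Case 4: $A$ is not split, $n$ is odd, and $Z$ is split.} By \eqref{proper}, $\lambda\in\Nrd(A)$. By duality, it suffices to show that any $\beta\in H^2(K)$ which is orthogonal to $\Hyp(A,\sigma)$ is orthogonal to $\Nrd(A)$. Let $E/K$ be a quadratic splitting field of $A$. Then $[C_+]_E\in H^2(E)$, and $\beta_E$ is orthogonal to $\Nrd((C_+)_E)$ by Lemma \ref{Clifford_norms} and the projection formula. So $\beta_E=0$ or $\beta_E=[C_+]_E$. In the second case, corestriction would give $[A]=2[C_+]=2\beta=0$. Hence $\beta_E=0$, and $\beta$ is orthogonal to $N_{E/K}(E^\times)$. As $A$ has index $2$, these norm groups generate $\Nrd(A)$.

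\emph{Case 5: $\sigma$ is symplectic, or $\sigma$ is unitary with $A\cong\Mat_{2n}(\ell)$.} A symplectic involution on a split algebra is hyperbolic, and then there is nothing to prove. Otherwise, apply Case 1 to the form $q$ of Lemma \ref{Jacobson}.

\emph{Case 6: $\sigma$ is any other good unitary involution.} If $\ell$ is split, then $N(A,\sigma)=K^\times$. If $\deg A$ is odd and $\lambda=\mu(g)$, then $\lambda^{\deg A}=N_{\ell/K}(\Nrd(g))$, so $\lambda\in N(A,\sigma)$. We may therefore assume that $\ell$ is a field and $\deg A=2n$ with $n$ odd.

The odd-primary part of $A$ has trivial corestriction, so it has a unitary involution. A maximal subfield generated by a symmetric element shows that it splits after an odd degree extension of $K$. Since $\lambda^2\in N(A,\sigma)$, taking norms allows us to replace $K$ by this extension. So assume that $A$ has index at most $2$. By Case 5, we may assume that the index is $2$.

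Now $D=D(A,\sigma)$ satisfies $[D_\ell]=[A]\neq0$. Over a finite splitting field $E$ of $D$, the algebra $A$ splits, and the form $q$ of Lemma \ref{Jacobson} has $e_2(q)=0$. By Lemma \ref{Clifford_norms}, $\Hyp((A,\sigma)_E)=E^\times$. Therefore $\Nrd(D)\subseteq\Hyp(A,\sigma)$. Choose $y\in\ell^\times$ with $(y)\cup[D_\ell]\neq 0$. Then $N_{\ell/K}(y)$ lies outside the index $2$ subgroup $\Nrd(D)$, and so $N(A,\sigma)\cdot\Hyp(A,\sigma)=K^\times$.
\end{proof}

\subsection{Weak Approximation}
In this subsection and the next, $E$ is a field and $S$ is a finite set of inequivalent discrete valuations of $E$ whose completions $E_v$ are $2$--local.

\begin{prop}\label{WA_classical}
Let $(A,\sigma)$ be good over $E$ and let $G=\PSim^+(A,\sigma)$. Then $RG(E)$ is dense in $\prod_{v\in S}G(E_v)$.
\end{prop}
\begin{proof}
If $\sigma$ is unitary with split center, then $G$ is rational, so we exclude this case. We claim that for any family of elements $\lambda_v\in\Hyp((A,\sigma)_{E_v})$, there is $\lambda\in\Hyp(A,\sigma)$ with $\lambda\in\lambda_vE_v^{\times2}$ for all $v\in S$.

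It is enough to treat a family with $\lambda_v=N_{K/E_v}(x)$ at one valuation $v$ and $1$ at the others, where $K/E_v$ is finite and $\sigma_K$ is hyperbolic. The algebraic closure of $E$ in $K$ is henselian with completion $K$. Hyperbolicity means that the equations $e^2=e$ and $\sigma(e)=1-e$ have a solution in the algebra. By Greenberg's approximation theorem \cite{Gr}, they therefore have a solution over a finite extension $E'$ of $E$ inside $K$. After enlarging $E'$, we may assume that it is dense in $K$. Then $K$ is one of the completions of $E'$ above $S$. Choose $x'\in E'$ close to $x$ in $K$ and close to $1$ in the other completions above $S$. The element $\lambda=N_{E'/E}(x')$ proves the claim.

Now let $(g_v)\in\prod_{v\in S}G(E_v)$. By Proposition \ref{local_multipliers}, each $g_v$ is represented by a similitude whose multiplier $\lambda_v$ lies in $\Hyp((A,\sigma)_{E_v})$. Take $\lambda$ as in the claim. By Theorem \ref{R_facts}\ref{R_Merkurjev}, it is the multiplier of a similitude representing some $g\in RG(E)$. Each $g^{-1}g_v$ is then represented by an element of $\Iso^+(A,\sigma)(E_v)$. Since $\Iso^+(A,\sigma)$ is rational, the family $(g^{-1}g_v)$ lies in the closure of $RG(E)$.
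\end{proof}

\subsection{Trialitarian Groups}
A trialitarian group is not the group of an algebra with involution over its base field, so the preceding argument applies to it only after a cubic extension. The descent relies on the following lemma.

\begin{lem}\label{D4_tori}
Let $p\geq5$ and let $G$ be an adjoint group of type $D_4$ over a $2$--local field $K$. Let $T\subset G$ be a maximal torus, and let $\widetilde T$ be its preimage in the simply connected cover.
\begin{enumerate}
\item\label{D4_tori_i} The group $T(K)/R$ has no element of order $3$.
\item\label{D4_tori_ii} The image of $\widetilde T(K)$ lies in $RT(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{D4_tori_i}: The Galois group acts on the cocharacter lattice $\Lambda$ of $T$ through a subgroup $\Gamma$ of the automorphism group of the root system, which is the Weyl group $W(F_4)$. By Theorem \ref{R_facts}\ref{R_tori}, we may assume that $\Gamma$ is a non-cyclic $3$--group. It is then a Sylow subgroup $\langle w_1\rangle\times\langle w_2\rangle$ of $W(F_4)$. Here $\Lambda\otimes\QQ=V_1\oplus V_2$ is a sum of two planes, and $w_i$ is a rotation of order $3$ on $V_i$ and the identity on the other plane.

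The lattice $\Lambda_i=\Lambda\cap V_i$ is a rank one module over $\ZZ[\zeta_3]$, with $\zeta_3$ acting as $w_i$. It defines a subtorus $T_i\cong R^1_{L_i/K}(\GG_m)$, where $L_1$ and $L_2$ are distinct cyclic cubic extensions of $K$. Let $\Lambda_i'$ be the projection of $\Lambda$ to $V_i$. Then $\Lambda/(\Lambda_1\oplus\Lambda_2)\cong\Lambda'_i/\Lambda_i$ and $(w_i-1)\Lambda'_i\subseteq\Lambda_i$. Consequently, the kernel of the isogeny $T_1\times T_2\to T$ is either trivial or a copy of $\boldsymbol{\mu}_3$ which projects isomorphically onto the scalars $\boldsymbol{\mu}_3\subset T_i$ in both factors. In the latter case, the cokernel of $T_1(K)\times T_2(K)\to T(K)$ is
\[
\big(N_{L_1/K}(L_1^\times)\cap N_{L_2/K}(L_2^\times)\big)/K^{\times3}.
\]

We show that this group is trivial. Since $p\neq3$, a $2$--local field without a primitive cube root of unity has only one cyclic cubic extension. So $\zeta_3\in K$, and $L_i=K(\sqrt[3]{a_i})$ for independent classes $a_1,a_2\in K^\times/K^{\times3}$. This group has a basis consisting of a root of unity and two local parameters. The degree $3$ symbol is alternating, and taking residues shows that the three symbols formed from pairs of basis elements are independent. So the symbol of two classes vanishes only if they are dependent. Hence the norm group of $L_i$ is generated by $a_i$ modulo cubes, and the intersection above is trivial. Finally, $T_i(K)/R=1$ because $L_i/K$ is cyclic, so $T(K)/R=1$.

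\ref{D4_tori_ii}: Over an extension $L/K$ of degree $1$ or $3$, we have $G_L\cong\PGO^+(A,\sigma)$ with $\deg A=8$. Over $L$, the map $\widetilde T\to T$ factors through a maximal torus of $\Iso^+(A,\sigma)$. Such a torus is the Weil restriction of a rank one torus over an \'etale $L$--algebra, so it is rational. The image of $\widetilde T(K)$ in $T(K)/R$ thus dies over $L$. It is therefore killed by $3$, and so it is trivial by \ref{D4_tori_i}.
\end{proof}

\begin{prop}\label{WA_triality}
Let $p\geq 5$ and let $G$ be an adjoint $E$--group of type ${}^3D_4$ or ${}^6D_4$. Then $G(E)$ is dense in $\prod_{v\in S}G(E_v)$.
\end{prop}
\begin{proof}
Let $\Omega$ be the closure of $G(E)$, which is a subgroup of the product. Let $\widetilde G\to G$ be the simply connected cover, with kernel $Z$ and connecting map $\delta$.

First we show that, for each $v\in S$, the image of $\widetilde G(E_v)$ in the factor $G(E_v)$ lies in $\Omega$. By Zariski density, every element of $\widetilde G(E_v)$ is a product of two regular semisimple elements. By Lemma \ref{D4_tori}\ref{D4_tori_ii}, it is therefore enough to consider $t\in RT_v(E_v)$ for a maximal $E_v$--torus $T_v$ of $G$. Let $x\in\Lie(T_v)$ be regular. The map
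\[
G\times\Lie(T_v)\to\Lie(G),\qquad(\gamma,y)\mapsto\Ad(\gamma)y
\]
is smooth at $(1,x)$. Approximating $x$ by an element of $\Lie(G)(E)$ and taking its centralizer, we obtain a maximal $E$--torus $T$ with $T_{E_v}=\gamma T_v\gamma^{-1}$, where $\gamma\in G(E_v)$ is as close to $1$ as we wish. Let $T'\to T$ be as in Theorem \ref{R_facts}\ref{R_tori}. Then $\gamma t\gamma^{-1}$ comes from $T'(E_v)$. Since $T'$ is rational, $\gamma t\gamma^{-1}\in\Omega$. Letting $\gamma$ tend to $1$ gives $t\in\Omega$.

Now let $(g_v)\in\prod_{v\in S}G(E_v)$. There is a cubic extension $L/E$ over which $G$ becomes $\PGO^+(A,\sigma)$ with $\deg A=8$, and this $(A,\sigma)$ is good. The map $\delta$ is locally constant over each completion, because the isogeny is \'etale. Proposition \ref{WA_classical} thus gives $h\in RG(L)$ with $\delta(h)=\delta(g_v)$ in $H^1(L_w,Z)$ for every $v\in S$ and every $w$ above $v$. By Theorem \ref{R_facts}\ref{R_norm}, there is $g\in G(E)$ with $\delta(g)=\cores_{L/E}\delta(h)$. Since $Z$ has exponent $2$, in $H^1(E_v,Z)$ we have
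\[
\delta(g)=\sum_{w|v}\cores_{L_w/E_v}\delta(g_v)=3\,\delta(g_v)=\delta(g_v).
\]
So each $g^{-1}g_v$ comes from $\widetilde G(E_v)$, and $(g_v)\in\Omega$ by the first part.
\end{proof}

\subsection{The Hasse Principle}
\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\xi\in\Sha(F,G)$. By Theorem \ref{patching}\ref{patching_iii}, we have $\xi\in\Sha_\cP(F,G)$ for some model and some $\cP$. For $P\in\cP$, the branches at $P$ form a finite set of discrete valuations of $F_P$ with $2$--local completions. We claim that $G(F_P)$ is dense in the product of the corresponding groups $G(F_\wp)$. In type $B$, this holds because $G$ is a special orthogonal group and hence rational. If $G_{F_P}$ is trialitarian, then the hypothesis on $p$ gives $p\geq5$, and Proposition \ref{WA_triality} applies. In all other cases, $G_{F_P}$ is the group of a good algebra with involution, and Proposition \ref{WA_classical} applies.

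Thus $G(F_\cP)$ is dense in $G(F_\cB)$. Given $g\in G(F_\cB)$, choose $h\in G(F_\cP)$ such that $gh^{-1}$ lies in the neighbourhood of Theorem \ref{patching}\ref{patching_ii}. Then $g\in G(F_\cU)G(F_\cP)$. So there is only one double coset, and $\xi$ is trivial by Theorem \ref{patching}\ref{patching_i}. This proves that $\Sha(F,G)$ is trivial for every group in the statement.

Injectivity follows by twisting whenever the inner twists of $G$ are again covered by this argument. This is so if $G$ is not of type ${}^2A_{4m-1}$ or ${}^2D_{2m+1}$, since inner twists have the same type. For the adjoint group of a quadratic or hermitian form of one of these two types, the final assertion of Theorem \ref{thmB} is to be read as the triviality of $\Sha(F,G)$, which we have just proved. Injectivity on all of $H^1(F,G)$ is not claimed there, because such a group may have an inner twist as in Theorem \ref{thmA}.
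\end{proof}

\begin{thebibliography}{CHHKPS22}

\bibitem[Ar]{Ar} M.~Archita, \emph{Rational equivalence on adjoint groups of type ${}^1D_n$ over field $\QQ_p(X)$}, arXiv:2408.15528.

\bibitem[AB]{AB} M.~Archita and K.~J.~Becher, \emph{Non-$R$-trivial proper projective similitudes in type $A_3\equiv D_3$}, arXiv:2605.09110.

\bibitem[BMT]{BMT} G.~Berhuy, M.~Monsurr\`o, and J.-P.~Tignol, \emph{Cohomological invariants and $R$-triviality of adjoint classical groups}, Math. Z. \textbf{248} (2004), 313--323.

\bibitem[CHHKPS20]{CHHKPS20} J.-L.~Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala, and V.~Suresh, \emph{Local-global principles for tori over arithmetic curves}, Algebr. Geom. \textbf{7} (2020), 607--633.

\bibitem[CHHKPS22]{CHHKPS22} J.-L.~Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala, and V.~Suresh, \emph{Local-global principles for constant reductive groups over semi-global fields}, Michigan Math. J. \textbf{72} (2022), 77--144.

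\bibitem[CTPS12]{CTPS12} J.-L.~Colliot-Th\'el\`ene, R.~Parimala, and V.~Suresh, \emph{Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. \textbf{87} (2012), 1011--1033.

\bibitem[CTPS16]{CTPS16} J.-L.~Colliot-Th\'el\`ene, R.~Parimala, and V.~Suresh, \emph{Lois de r\'eciprocit\'e sup\'erieures et points rationnels}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4219--4255.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[Gi]{Gi} P.~Gille, \emph{La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES \textbf{86} (1997), 199--235.

\bibitem[GP1]{GP1} P.~Gille and R.~Parimala, \emph{A local-global principle for twisted flag varieties}, arXiv:2301.07572.

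\bibitem[GP2]{GP2} P.~Gille and R.~Parimala, \emph{Local-global principle for over semiglobal fields}, arXiv:2406.17355.

\bibitem[Gr]{Gr} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem[HHK]{HHK} D.~Harbater, J.~Hartmann, and D.~Krashen, \emph{Local-global principles for torsors over arithmetic curves}, Amer. J. Math. \textbf{137} (2015), 1559--1612.

\bibitem[Hu]{Hu} Y.~Hu, \emph{Hasse principle for simply connected groups over function fields of surfaces}, J. Ramanujan Math. Soc. \textbf{29} (2014), 155--199.

\bibitem[Ka]{Ka} K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986), 142--183.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, and J.-P.~Tignol, \emph{The Book of Involutions}, Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

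\bibitem[LT]{LT} D.~W.~Lewis and J.-P.~Tignol, \emph{Classification theorems for central simple algebras with involution}, with an appendix by R.~Parimala, Manuscripta Math. \textbf{100} (1999), 259--276.

\bibitem[Me1]{Me} A.~S.~Merkurjev, \emph{$R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES \textbf{84} (1996), 189--213.

\bibitem[Me2]{MeN} A.~S.~Merkurjev, \emph{A norm principle for algebraic groups}, St. Petersburg Math. J. \textbf{7} (1996), 243--264.

\bibitem[PPS]{PPS} R.~Parimala, R.~Preeti, and V.~Suresh, \emph{Local-global principle for reduced norms over function fields of $p$-adic curves}, Compos. Math. \textbf{154} (2018), 410--458.

\bibitem[PS]{PS} R.~Parimala and V.~Suresh, \emph{Local-global principle for unitary groups over function fields of $p$-adic curves}, arXiv:2004.10357.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

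\bibitem[Pr]{Pr} R.~Preeti, \emph{Classification theorems for hermitian forms, the Rost kernel and Hasse principle over fields with $cd_2(k)\leq 3$}, J. Algebra \textbf{385} (2013), 294--313.

\bibitem[PrS15]{PrS15} R.~Preeti and A.~Soman, \emph{Adjoint groups over $\QQ_p(X)$ and $R$-equivalence}, J. Pure Appl. Algebra \textbf{219} (2015), 4254--4264.

\bibitem[PrS17]{PrS17} R.~Preeti and A.~Soman, \emph{Adjoint groups over $\QQ_p(X)$ and $R$-equivalence -- revisited}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1019--1029.

\bibitem[Sch]{Sch} W.~Scharlau, \emph{Quadratic and Hermitian Forms}, Grundlehren Math. Wiss. \textbf{270}, Springer, 1985.

\end{thebibliography}
\end{document}
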